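\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}

\DeclareMathOperator{\row}{row}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{A Short Proof via Row Resampling of the Degrees of Freedom Regions of MIMO Interference and Cognitive Radio Channels with no CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
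The degrees of freedom (DoF) regions of the two-user MIMO interference and cognitive radio channels are considered when the receivers know the fading and the transmitters do not. Let transmitter $i$ have $M_i$ antennas and receiver $i$ have $N_i$. The hard case for the interference channel is $\min(M_1,N_1)>N_2>M_2$, which was settled by Zhu and Guo and again by Vaze and Varanasi. The hard case for the cognitive radio channel is $\min(M_1+M_2,N_1)>N_2>M_2$, which was settled by Vaze and Varanasi. We give one short proof for both, based on two lemmas. The first shows that, at the DoF level, the information that a fading matrix reveals about a codeword depends only on the law of its row space. The second compares nested random subspaces by redrawing a single row from its conditional law. Each fading model then needs only a brief verification. For the cognitive radio channel, the proof also covers i.i.d.\ fading with any density that has a finite logarithmic moment.
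\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} two transmitters T1 and T2, with $M_1$ and $M_2$ antennas, that send independent messages to two receivers R1 and R2, with $N_1$ and $N_2$ antennas. At time $t$ the receivers observe, respectively,
\begin{align}
Y(t)&=H^{11}(t)X^1(t)+H^{12}(t)X^2(t)+W(t),\label{eq:Y}\\
Z(t)&=H^{21}(t)X^1(t)+H^{22}(t)X^2(t)+W'(t).\label{eq:Z}
\end{align}
Here $X^j(t)\in\mathbb{C}^{M_j}$ is the input of T$j$, the matrix $H^{ij}(t)\in\mathbb{C}^{N_i\times M_j}$ is the fading from T$j$ to R$i$, and $W(t)$, $W'(t)$ are Gaussian noises. This is the multiple-input multiple-output (MIMO) interference channel (IC). If T2 also knows the message of T1, it is the cognitive radio channel (CRC). We study the degrees of freedom (DoF) of both when there is no channel state information at the transmitters (no CSIT).

The DoF region of the IC was found in \cite{HJSV,ZG09,VV09} except when $\min(M_1,N_1)>N_2>M_2$, or when this holds with the users exchanged. That of the CRC was found in \cite{VV09} except when $\min(M_1+M_2,N_1)>N_2>M_2$. Zhu and Guo \cite{ZG} closed the first gap, using a reduction to Gaussian signaling at T2 and estimation-theoretic arguments. Vaze and Varanasi \cite{VV} gave a more elementary proof, based on what they called interference localization, and extended it to close the second gap. Theirs is the simplest proof we know of. The later method of aligned image sets \cite{DJ1,DJ2} handles far more general forms of CSIT. However, it passes through a deterministic model and a counting argument, and it assumes bounded densities, which isotropic fading need not have.

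Most of the length of \cite{VV} goes into bringing the two receivers to a common form in which their antennas can be interchanged. For the IC this takes singular-value decompositions and an enhanced channel. For the CRC under i.i.d.\ Rayleigh fading it takes QR decompositions, groups of fictitious antennas, a rank computation, and a separate reduction for $N_1<M_1+M_2$.

In this paper we show that no common form is needed. We regard each receiver as a random subspace, namely the row space of its channel matrix. We then redraw one row of R2 from its conditional law inside the row space of R1. The new rows are statistically equivalent to the old one by construction, and they fill out the row space of R1 because their law has a density. The outer bound follows in a few lines, in the same way for the IC and the CRC. The converse uses only the basic facts about entropy found in \cite{CT}, and no result of the papers above.

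Section~\ref{sec:model} states the model and the theorems. Section~\ref{sec:IC} gives the common argument, applies it to the IC, and compares it with earlier proofs. Sections~\ref{sec:iid} and~\ref{sec:cor} apply it to the CRC, and Section~\ref{sec:concl} concludes.

\section{Channel Model, Definitions, and Main Results}\label{sec:model}

Write $H^i=[H^{i1}\;\,H^{i2}]$, and let $X$ be $X^1$ stacked on $X^2$. The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. The fading is i.i.d.\ over time, independent of the noises and the messages, and known to both receivers.

The messages $M_Y$ and $M_Z$ are intended for R1 and R2. They are independent and uniform, with rates $R_1$ and $R_2$ over a block of length $b$. The input $X^1$ is a function of $M_Y$. The input $X^2$ is a function of $M_Z$ in the IC and of $(M_Y,M_Z)$ in the CRC. Each input satisfies $\lim_{b\to\infty}\frac1b\sum_{t=1}^b\E\|X^j(t)\|^2\le P$. The set of rate pairs achievable with vanishing error probability is denoted by $\mathcal{C}(P)$.

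Two definitions of the DoF region are used in \cite{VV}. The region $\bD$ consists of the limits, as $P\to\infty$, of $(R_1(P),R_2(P))/\log P$ with $(R_1(P),R_2(P))\in\mathcal{C}(P)$. The region $\overline{\bD}$ consists of the pairs $(d_1,d_2)\in\mathbb{R}_+^2$ such that, for all $w_1,w_2\ge0$,
\[
w_1d_1+w_2d_2\le\limsup_{P\to\infty}\,\sup_{\mathcal{C}(P)}\frac{w_1R_1+w_2R_2}{\log P}.
\]
Clearly $\bD\subseteq\overline{\bD}$.

\subsection{Some Definitions}

A random matrix $H$ is \emph{isotropic} if $HU$ has the same law as $H$ for every fixed unitary $U$. Throughout, $l=N_2-M_2$. In each of the following models, the four matrices $H^{ij}$ are independent.

\begin{definition}[isotropic fading]
Each $H^{ij}$ is isotropic, has full rank almost surely, and satisfies $\E\log(1+\|H^{ij}\|)<\infty$.\footnote{Rank and moment conditions are left implicit in \cite{VV}. They cannot simply be dropped, since the zero matrix is isotropic. In \cite{ZG}, full rank and a finite second moment are assumed.}
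\end{definition}

\begin{definition}[i.i.d.\ Rayleigh fading]
All entries of all the $H^{ij}$ are i.i.d.\ $\mathcal{CN}(0,1)$.
\end{definition}

\begin{definition}[correlated Rayleigh fading]
The entries of $H^{11}$ and $H^{21}$ are i.i.d.\ $\mathcal{CN}(0,1)$. For $i=1,2$ there is a fixed unitary $U^{i2}$ such that the last $l$ rows of $(U^{i2})^*H^{i2}$ are zero and its other entries are i.i.d.\ $\mathcal{CN}(0,1)$.
\end{definition}

\begin{definition}
For an integer $N>N_2$, put $\mu=(N-l)/M_2$. Let $\bD(N)$ be the set of pairs $(d_1,d_2)\in\mathbb{R}_+^2$ that satisfy $d_2\le M_2$ and the bound
\[
L:\quad d_1+\mu d_2\le N.
\]
\end{definition}

\subsection{Main Results}

\begin{theorem}[\cite{ZG,VV}]\label{thm:IC}
For the IC with isotropic fading, let $N=\min(M_1,N_1)$. If $N>N_2>M_2$, then $\bD=\overline{\bD}=\bD(N)$.
\end{theorem}

\begin{theorem}[\cite{VV}]\label{thm:iid}
For the CRC with i.i.d.\ Rayleigh fading, let $N=\min(M_1+M_2,N_1)$. If $N>N_2>M_2$, then $\bD=\overline{\bD}=\bD(N)$.
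\end{theorem}

\begin{theorem}[\cite{VV}]\label{thm:cor}
Theorem~\ref{thm:iid} also holds for correlated Rayleigh fading.
\end{theorem}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:IC}--\ref{thm:cor}]
Zero-forcing at the receivers and time sharing give $\bD(N)\subseteq\bD$; see the Appendix. In Sections~\ref{sec:IC}--\ref{sec:cor} we show that, uniformly over $\mathcal{C}(P)$,
\begin{equation}\label{eq:goal}
\frac{R_2}{\log P}\le M_2+o(1),\qquad \frac{R_1+\mu R_2}{\log P}\le N+o(1).
\end{equation}
This gives $\overline{\bD}\subseteq\bD(N)$.
\end{IEEEproof}

These are Theorems 1, 2 and 4 of \cite{VV}, together with their extension to $\overline{\bD}$ in Theorem 5 there.\footnote{Statement numbers in \cite{ZG} and \cite{VV} refer to the arXiv versions.}

\section{Proof of Theorem~\ref{thm:IC}: The Bound $L$ for the IC}\label{sec:IC}

\emph{Notation:} Logarithms are in base $2$, $P\ge2$, and $\|\cdot\|$ is the spectral norm. Boldface denotes a sequence over the block. All subspaces consist of row vectors of length $M_1+M_2$, and $\cV$ is the subspace of those whose last $M_2$ entries vanish. We write $\row(G)$ for the row space of $G$, $\langle\cdot\rangle$ for a span, and $\Pi_\cS$ for the orthogonal projection matrix with row space $\cS$. A random subspace of a given dimension is \emph{uniform} if its law is unitarily invariant; there is only one such law.

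Fix a code whose length $b$ is so large that $P_t=\E\|X(t)\|^2$ satisfies $\frac1b\sum_tP_t\le3P$. We write $\alpha\lesssim\beta$ if $\alpha\le\beta+o(1)$ as $P\to\infty$, where the $o(1)$ term depends neither on $b$ nor on the code. We write $\alpha\approx\beta$ if $\alpha\lesssim\beta\lesssim\alpha$.

\subsection{Row Resampling: An Intuitive Explanation}

Take the IC with $(M_1,M_2,N_1,N_2)=(3,1,5,2)$. After a rotation, the first output of R2 is free of the signal of T2, and it carries at most one DoF about $M_Y$. The message $M_Z$ must be decoded through the second output. That output can therefore add at most $1-d_2$ DoF about $M_Y$.

Now draw the channel row of the second output afresh. The transmitters know neither row, so the new output also adds at most $1-d_2$ DoF. The three rows together span everything that R1 sees of T1. Hence $d_1\le1+2(1-d_2)$, which is $L$.

\subsection{Main Proof}

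The proof has four steps. The first three apply equally to the IC and the CRC.

\underline{Step I (only the row space matters):}
A \emph{test matrix} is a random matrix $G$ with $M_1+M_2$ columns and $\E\log(1+\|G\|)<\infty$, whose law depends neither on $P$ nor on the code. Given jointly distributed test matrices, draw i.i.d.\ copies of them over time, independently of the messages. Give each test matrix its own white noise and form the outputs $O_G(t)=G(t)X(t)+W_G(t)$. Define
\begin{align*}
J(G)&=\frac{I(\bX;\bO_G\mid M_Z,\bG)}{b\log P},\\
J(G'|G)&=\frac{I(\bX;\bO_{G'}\mid\bO_G,M_Z,\bG,\bG')}{b\log P}.
\end{align*}
The number $J(G)$ depends on $G$ only through its law. Write $J(G,G')$ for the value of $J$ on the stacked matrix. Given the input and the fading, the outputs are independent. So the chain rule and the fact that conditioning reduces entropy give
\begin{align}
J(G,G')&=J(G)+J(G'|G),\label{eq:chain}\\
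0\le J(G''|G,G')&\le J(G''|G).\label{eq:cond}
\end{align}

\begin{lemma}\label{lem:row}
If $G'$ has $k$ rows, then $J(G'|G)\lesssim k$. If $\row(G')\subseteq\row(G)$ almost surely, then $J(G'|G)\lesssim0$. The same bounds hold with $M_Z$ deleted from the conditioning.
\end{lemma}

\begin{IEEEproof}
Let $K$ be a matrix that is a function of $(G,G')$. Given the fading, each entry of
\[
O_{G'}-KO_G=(G'-KG)X+W_{G'}-KW_G
\]
has second moment at most $1+\|K\|^2+P_t\|G'-KG\|^2$ at time $t$. The numerator of $J(G'|G)$ equals $h(\bO_{G'}|\bO_G,M_Z,\bG,\bG')-h(\mathbf{W}_{G'})$. In the first term, subtract $KO_G$ and drop all conditioning except the fading. The Gaussian entropy bound for each entry, followed by Jensen's inequality over $t$, yields
\[
J(G'|G)\le k\,\E\,\frac{\log\big(1+\|K\|^2+3P\|G'-KG\|^2\big)}{\log P}.
\]
For $K=0$ the integrand is at most $1+\log(1+3\|G'\|^2)/\log P$, which proves the first claim.

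In the second case $G'=K_0G$, where $K_0=G'G^+$ and $G^+$ is the pseudo-inverse. For each realization use $K=0$ or $K=K_0$, whichever gives the smaller integrand. The integrand is then dominated by $1+\log(1+3\|G'\|^2)$. It is also at most $\log(1+\|K_0\|^2)/\log P$, which tends to zero. Dominated convergence proves the second claim. The conditioning on $M_Z$ was dropped at the outset, so it played no role.
\end{IEEEproof}

For a random subspace $\cS$ put $J(\cS)=J(\Pi_\cS)$. This number depends on $\cS$ only through its law.

\begin{corollary}\label{cor:sub}
We have $J(G)\approx J(\row(G))$. Moreover, for random subspaces $\cT\subseteq\cS$ and $\cU$,
\begin{equation}\label{eq:sub}
J(\cS+\cU)-J(\cS)\lesssim J(\cT+\cU)-J(\cT).
\end{equation}
\end{corollary}

\begin{IEEEproof}
Let $\Pi=\Pi_{\row(G)}$. By \eqref{eq:chain} and Lemma~\ref{lem:row}, $J(G)\approx J(G,\Pi)\approx J(\Pi)$. Consequently the two sides of \eqref{eq:sub} are, up to $o(1)$, equal to $J(\Pi_\cU|\Pi_\cT,\Pi_\cS)$ and $J(\Pi_\cU|\Pi_\cT)$. Now use \eqref{eq:cond}.
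\end{IEEEproof}

\underline{Step II (Fano's inequality):}
Put $\rho_i=(R_i-\epsilon_b)/\log P$, where $\epsilon_b\to0$ is the error term in Fano's inequality. Revealing $M_Z$ to R1 gives
\begin{equation}\label{eq:R1}
\rho_1\le J(H^1).
\end{equation}

At R2 we localize the interference as in \cite{VV}. Choose a unitary matrix $Q$, a function of $H^{22}$, such that the first $l$ rows of $QH^{22}$ vanish. Let $A$ be the first $l$ rows of $QH^2$, and let $B$ be the other $M_2$ rows. The rotated output $QZ$ is then $(O_A,O_B)$. Since $\bO_A$ does not involve $X^2$, it is independent of $M_Z$ given the fading. Therefore
\begin{align*}
\rho_2\,b\log P&\le I(M_Z;\bO_B\mid\bO_A,\bA,\bB)\\
&=I(\bX;\bO_B\mid\bO_A,\bA,\bB)\\
&\quad-I(\bX;\bO_B\mid\bO_A,M_Z,\bA,\bB).
\end{align*}
Lemma~\ref{lem:row} bounds the first of the last two terms, and we get
\begin{equation}\label{eq:R2}
\rho_2\lesssim M_2-J(B|A)=M_2-\big[J(H^2)-J(A)\big].
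\end{equation}
In particular $\rho_2\lesssim M_2$.

It now suffices to prove
\begin{equation}\label{eq:key}
J(H^1)-J(A)\lesssim\mu\big[J(H^2)-J(A)\big].
\end{equation}
Indeed, $J(A)\lesssim l$ by Lemma~\ref{lem:row} with $G=0$. So \eqref{eq:R1}--\eqref{eq:key} give
\[
\rho_1\lesssim l+\mu(M_2-\rho_2)=N-\mu\rho_2,
\]
and letting $b\to\infty$ yields \eqref{eq:goal}.

\underline{Step III (row resampling):}

\begin{lemma}\label{lem:res}
Let $\cA\subset\cY$ be random subspaces of dimensions $l$ and $N$. Let $s=(s_1,\dots,s_{M_2})$ be a tuple of random vectors in $\cY$ that, given $(\cA,\cY)$, has a density on $\cY^{M_2}$. Then $\cS=\cA+\langle s\rangle$ satisfies
\[
J(\cY)-J(\cA)\lesssim\mu\big[J(\cS)-J(\cA)\big].
\]
\end{lemma}

\begin{IEEEproof}
Put $r=N-N_2$ and $\cS_j=\cA+\langle s_1,\dots,s_j\rangle$, so that $\cS_0=\cA$ and $\cS_{M_2}=\cS$. Fix $j\in\{1,\dots,M_2\}$. Given $(\cA,\cY,s)$, draw $u_1,\dots,u_r$ independently from the conditional law of $s_j$ given $(\cA,\cY,s_1,\dots,s_{j-1})$.

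By construction, $\cS_{j-1}+\langle u_k\rangle$ has the same law as $\cS_j$. A vector with a density on $\cY$ almost surely avoids any given proper subspace of $\cY$. Hence $\dim\cS=N_2$ and $\cS+\langle u_1,\dots,u_r\rangle=\cY$ almost surely. Add the $u_k$ to $\cS$ one at a time, and apply \eqref{eq:sub} with $\cT=\cS_{j-1}$ to each increment:
\begin{align*}
J(\cY)-J(\cS)&\lesssim\sum_{k=1}^r\big[J(\cS_{j-1}+\langle u_k\rangle)-J(\cS_{j-1})\big]\\
&=r\big[J(\cS_j)-J(\cS_{j-1})\big].
\end{align*}
Averaging over $j$ gives
\[
J(\cY)-J(\cS)\lesssim\frac{r}{M_2}\big[J(\cS)-J(\cA)\big].
\]
This is the claim, since $\mu=1+r/M_2$.
\end{IEEEproof}

To prove \eqref{eq:key}, it remains to construct $\cA$, $\cS$, $\cY$ as in Lemma~\ref{lem:res} with
\begin{equation}\label{eq:match}
J(\cA)\approx J(A),\quad J(\cS)\approx J(H^2),\quad J(\cY)\approx J(H^1).
\end{equation}
By Corollary~\ref{cor:sub}, it is enough to match the law of each row space separately. We are free to choose their joint law.

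\underline{Step IV (the subspaces for the IC):}
In the IC, $X^2$ is a function of $M_Z$. Setting the last $M_2$ columns of a test matrix to zero therefore does not change $J$. What remains of $A$, $H^2$ and $H^1$ is $Q_1H^{21}$, $H^{21}$ and $H^{11}$, where $Q_1$ consists of the first $l$ rows of $Q$. These matrices have ranks $l$, $N_2$ and $N$. They are isotropic, the first because $Q$ is independent of $H^{21}$. So their row spaces are uniform in $\cV$.

Let $\cY$ be a uniform $N$-dimensional subspace of $\cV$. Given $\cY$, draw independent standard Gaussian vectors $a_1,\dots,a_l,s_1,\dots,s_{M_2}$ in $\cY$, and put $\cA=\langle a\rangle$. Then $s$ has a density given $(\cA,\cY)$. By unitary invariance, $\cA$ and $\cS$ are uniform in $\cV$, with dimensions $l$ and $N_2$. Thus \eqref{eq:match} holds, and Theorem~\ref{thm:IC} is proved.

\subsection{Comparison with the Proofs of \cite{ZG} and \cite{VV}}

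Step II is the interference localization argument of \cite{VV}. Lemma~\ref{lem:row} is of a familiar kind. The effect of singular values on mutual information is bounded in \cite[Lemma 2]{ZG}, and noisy observations are handled as subspaces, up to $o(\log P)$, in \cite{WSJ}. The form given here needs no moment condition on the inverse singular values. It replaces the decompositions, the channel enhancement and the removal of surplus antennas in \cite{VV}. Its error term is uniform over codes, so $\overline{\bD}$ needs no separate treatment either.

When $\cS$ is uniform among the subspaces between $\cA$ and $\cY$, Lemma~\ref{lem:res} is an inequality of Han's type \cite{Han}. It then corresponds to \cite[Lemma 3]{ZG} and \cite[Lemma 3]{VV}. The new point is that a density can take the place of this symmetry. That is what the CRC under i.i.d.\ Rayleigh fading requires, because there $\cA$ is a function of $\cS$, and $\cS$ is not uniform given $(\cA,\cY)$.

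The vectors $u_k$ play the part of the fictitious antennas of \cite{VV}. Drawing them from a conditional law is the copy device of Zhang and Yeung \cite{ZY}, applied to channel rows instead of signals. It removes the need for the distribution of the QR factors and for a rank computation. Drawing them inside $\cY$ removes the distinction between $N_1\ge M_1+M_2$ and $N_1<M_1+M_2$.

\section{Proof of Theorem~\ref{thm:iid}: The Bound $L$ for the CRC with i.i.d.\ Fading}\label{sec:iid}

Only Step IV changes. The row spaces of $H^1$ and $H^2$ are now uniform in the whole space, with dimensions $N$ and $N_2$. The rows of $Q_1$ span the left null space of $H^{22}$, so $\row(A)=\row(H^2)\cap\cV$. Let $\cY$ be a uniform $N$-dimensional subspace of the whole space, draw $a$ and $s$ in $\cY$ as in Step IV, and put
\[
\cS=\langle a,s\rangle,\qquad \cA=\cS\cap\cV.
\]
Then $\cS$ is uniform of dimension $N_2$, so \eqref{eq:match} holds.

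We check the hypotheses of Lemma~\ref{lem:res}. Almost surely the last $M_2$ entries of $s_1,\dots,s_{M_2}$ form an invertible matrix, so $\cY=(\cY\cap\cV)\oplus\langle s\rangle$. Let $\tilde a_i$ be the component of $a_i$ in the first summand. Then $\cA=\langle\tilde a\rangle$ and $\cS=\cA\oplus\langle s\rangle$, and $\dim\cA=l$.

Given $(\cY,s)$, the map $a\mapsto\tilde a$ is linear and onto $(\cY\cap\cV)^l$, so $\tilde a$ has a density on that space. Hence $(\tilde a,s)$ has a joint density given $\cY$. It follows that $s$ has a density given $(\tilde a,\cY)$, and therefore also given $(\cA,\cY)$. Lemma~\ref{lem:res} applies, and Theorem~\ref{thm:iid} is proved.

\begin{remark}[other fading laws]
Theorem~\ref{thm:iid} holds whenever $H^1$ has a density, $\E\log(1+\|H^1\|)<\infty$, and $H^2$ has the law of the first $N_2$ rows of $H^1$. This includes i.i.d.\ entries with any density that has a finite logarithmic moment.

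To see this, take $\cY=\row(H^1)$, and let $(a,s)$ be the first $N_2$ rows of $H^1$. Almost surely the first $N$ rows of $H^1$ span $\cY$ and have the form $[T\;\,TF]$ with $T$ invertible. The matrix $F$ and the subspace $\cY$ determine each other. The map $(T,F)\mapsto[T\;\,TF]$ is a diffeomorphism onto its image, so $T$ has a density given $F$. Thus $(a,s)$ has a density on $\cY^{N_2}$ given $\cY$. Also, every square submatrix of $H^1$ or $H^2$ is almost surely invertible. These two facts are all that the check above and the Appendix need.
\end{remark}

\section{Proof of Theorem~\ref{thm:cor}: The Bound $L$ for the CRC with Correlated Fading}\label{sec:cor}

Again only Step IV changes. The matrix $(U^{i2})^*H^i$ has the same row space as $H^i$, and its rows are independent. The last $l$ of them are standard Gaussian in $\cV$, and the others are standard Gaussian in the whole space. Let $\cA_i$ be the span of those $l$ rows. Since $l<M_1$, it is a uniform $l$-dimensional subspace of $\cV$. Moreover $\cA_2=\row(A)$, because the top $M_2\times M_2$ block of $(U^{22})^*H^{22}$ is invertible.

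Given $\cA_i$, the law of $\row(H^i)$ is invariant under the unitary maps that fix $\cA_i$. So $\row(H^i)$ is uniform among the subspaces that contain $\cA_i$ and have dimension $N$ (for $i=1$) or $N_2$ (for $i=2$).

Accordingly, draw $\cA$ uniformly in $\cV$ with dimension $l$. Draw $\cY$ uniformly among the $N$-dimensional subspaces containing $\cA$, and then draw independent standard Gaussian vectors $s_1,\dots,s_{M_2}$ in $\cY$. By the same invariance, $\cS$ is uniform among the $N_2$-dimensional subspaces containing $\cA$. Thus Lemma~\ref{lem:res} applies and \eqref{eq:match} holds, which proves Theorem~\ref{thm:cor}.

\section{Conclusion}\label{sec:concl}

A single argument gives the no-CSIT DoF regions of the MIMO IC with $\min(M_1,N_1)>N_2>M_2$ and of the MIMO CRC with $\min(M_1+M_2,N_1)>N_2>M_2$. After interference localization, the converse is a comparison of three nested random subspaces. Redrawing one row at a time makes that comparison under a density condition alone. The fading model enters the converse only in the construction of the subspaces.

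\appendix[Achievability]

We use the following standard fact \cite{Telatar}. On a point-to-point channel with white Gaussian noise and an i.i.d.\ fading matrix $G$ known to the receiver, Gaussian codebooks with power $p$ per antenna achieve the rate $\E\log\det(I+pGG^*)$. If $G$ has rank $d$ almost surely and $p$ is a fixed fraction of $P$, then by Fatou's lemma this rate is at least $(d-o(1))\log P$.

The vertices of $\bD(N)$ are $(0,0)$, $(0,M_2)$, $(l,M_2)$ and $(N,0)$. By time sharing and rate reduction, it suffices to achieve the last two. For $(N,0)$, send only $M_Y$, through $H^{11}$ in the IC and through $H^1$ in the CRC. In each case the matrix has rank $N$.

For $(l,M_2)$, let T1 use its first $l$ antennas, and let T2 use all of its antennas for $M_Z$. Let $G_i$ consist of the first $l$ columns of $H^{i1}$. We claim that $[G_i\;\,H^{i2}]$ has full column rank almost surely, for $i=1,2$. Each receiver can then project out the interference, which leaves a channel of rank $l$ at R1 and of rank $M_2$ at R2.

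To prove the claim, note that $H^{i2}$ has rank $M_2$. Let $\Pi$ be the projection onto the orthogonal complement of its column space. The matrix $\Pi H^{i1}$ is isotropic, because $H^{i1}$ is independent of $H^{i2}$. Its rank is at least $l$. In the IC this holds because $H^{i1}$ has rank at least $N_2$, and in the Rayleigh models because the rank equals $\min(N_i-M_2,M_1)$. The kernel of $\Pi H^{i1}$ is thus uniform given its dimension, and has codimension at least $l$. It almost surely meets the span of the first $l$ coordinate vectors only in $0$. So $\Pi G_i$ has rank $l$, as required.

\begin{thebibliography}{99}

\bibitem{HJSV}
C.~Huang, S.~A. Jafar, S.~Shamai, and S.~Vishwanath, ``On degrees of freedom region of MIMO networks without channel state information at transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012; arXiv:0909.4017.

\bibitem{ZG09}
Y.~Zhu and D.~Guo, ``Isotropic MIMO interference channels without CSIT: The loss of degrees of freedom,'' in \emph{Proc. Allerton Conf. Commun., Control, Comput.}, 2009.

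\bibitem{VV09}
C.~S. Vaze and M.~K. Varanasi, ``The degree-of-freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012; arXiv:0909.5424.

\bibitem{ZG}
Y.~Zhu and D.~Guo, ``The degrees of freedom of isotropic MIMO interference channels without state information at the transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~1, 2012; arXiv:1008.5196.

\bibitem{VV}
C.~S. Vaze and M.~K. Varanasi, ``A new outer bound via interference localization and the degrees of freedom regions of MIMO interference networks with no CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6853--6869, 2012; arXiv:1105.6033.

\bibitem{DJ1}
A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.

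\bibitem{DJ2}
A.~Gholami Davoodi and S.~A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' arXiv:1703.01168, 2017.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{WSJ}
C.~Wang, H.~Sun, and S.~A. Jafar, ``Genie chains: Exploring outer bounds on the degrees of freedom of MIMO interference networks,'' arXiv:1404.2258, 2014.

\bibitem{Han}
T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol.~36, no.~2, pp.~133--156, 1978.

\bibitem{ZY}
Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, pp.~1440--1452, 1998.

\bibitem{Telatar}
E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, no.~6, pp.~585--595, 1999.

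\end{thebibliography}

\end{document}
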